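\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\inn}{\operatorname{In}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Standard monomials for projected Richardson varieties]{Standard Monomials and Gr\"obner Bases for Projected Richardson Varieties}
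\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the standard monomials of every projected Richardson variety, in every partial flag variety of $\mathrm{GL}_n$, by explicit inequalities along walks that we call zigzags. Each violated inequality gives an explicit integer polynomial, and these polynomials form a Gr\"obner basis in all characteristics. This extends the theorems of Almousa, Gao and Huang on positroid varieties. We deduce explicit defining equations of degree at most two, and a sharp degree bound for the Gr\"obner basis. We also extend the description of standard monomials to all flag varieties of types $B$, $C$ and $D$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hodge \cite{Ho} found that semistandard tableaux index a basis of the coordinate ring of a Grassmannian. Standard monomial theory \cite{LMS} carries this over to other flag varieties, and Lakshmibai--Littelmann \cite{LL} and Brion--Lakshmibai \cite{BL} extended it to Richardson varieties. In that generality a monomial is declared standard when its factors can be lifted to a chain in an interval of the Weyl group. Knutson--Lam--Speyer \cite[Theorem 7.1]{KLS2} showed that this lifting condition describes the initial ideal of a projected Richardson variety in a minuscule flag variety.

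The projections of Richardson varieties to $\Gr(k,n)$ are the positroid varieties. For these, Almousa--Gao--Huang \cite[Theorems A and B]{AGH} replaced the lifting condition by the avoidance of \emph{generalized antidiagonals}, and wrote down a Gr\"obner basis in characteristic $0$ or greater than $k+1$. Chang--Enugandla--Hlavinka \cite{CEH} have since used that basis to degenerate positroid varieties to unions of toric varieties.

This paper solves the same two problems for all projected Richardson varieties in all partial flag varieties of $\mathrm{GL}_n$. The class includes all Schubert and Richardson varieties of type $A$. We obtain:
\begin{itemize}
\item a numerical test for standardness and a closed formula for a Gr\"obner basis, with no hypothesis on the characteristic;
\item explicit generators of the ideal, where Pl\"ucker coordinates no longer suffice;
\item a test for standardness in the other classical types.
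\end{itemize}

The earlier explicit results for partial flag varieties that we know of concern special cases. On a Schubert variety, standardness is decided by the key of a tableau, for which there are direct algorithms \cite{Wi,KRV}, and straightening was studied in \cite{RS}. Special families of Richardson varieties are treated in \cite{BCM}. The equations of projected Richardson divisors are given in \cite{LSZ}.

\subsection{Standard monomials and Gr\"obner bases}\label{ss:main}
Let $\kk$ be an algebraically closed field of any characteristic. Write $[m]=\{1,\dots,m\}$ and $(a,b]=\{a+1,\dots,b\}$. For a permutation $w$, put $w[c]=\{w(1),\dots,w(c)\}$. The \textbf{height function} of $I\subseteq[n]$ is
\[
h_I(m)=|I\cap[m]|,\qquad 0\le m\le n.
\]
For sets of equal size, $I\le J$ means that $h_I\ge h_J$ pointwise.

Fix a nonempty set $K\subseteq[n-1]$, and let $\Fl_K$ be the variety of flags $(V_k)_{k\in K}$ in $\kk^n$. A \textbf{column} is a set $I\subseteq[n]$ with $|I|\in K$, and $R=\kk[p_I]$ has one Pl\"ucker variable for each column. For $v\le u$ in $S_n$, the \textbf{projected Richardson variety} $\Pi_v^u\subseteq\Fl_K$ is the image of the Richardson variety $X_v^u$ of complete flags. Let $\cJ\subseteq R$ be its multihomogeneous ideal.

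Choose any total order on $K$. Let $\prec$ order the columns first by size, using the chosen order, and then by a linear extension of $\le$. Give $R$ the induced degree reverse lexicographic order. When larger sizes come first, this defines the \textbf{Hodge degeneration}. A monomial is \textbf{standard} for $\Pi_v^u$ if it is not in the initial ideal $\inn(\cJ)$.

A \textbf{tableau} is a sequence of columns $T=(I_1,\dots,I_d)$, and $p_T=p_{I_1}\cdots p_{I_d}$. We call $T$ \textbf{sorted} if $I_1\preceq\dots\preceq I_d$. Each monomial is $p_T$ for a unique sorted $T$.

\begin{definition}\label{def:zigzag}
Fix a \textbf{level} $c\in[n-1]$, not necessarily in $K$. A column $I$ is \textbf{short} if $|I|\le c$ and \textbf{tall} otherwise. A \textbf{zigzag} of $T$ at level $c$ is a sequence $\mm=(m_0,\dots,m_d)$ in $\{0,\dots,n\}$ such that $m_t\le m_{t-1}$ when $I_t$ is short, and $m_t\ge m_{t-1}$ when $I_t$ is tall. Its \textbf{gain} is
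\[
\gamma(\mm)=\sum_{t=1}^d\bigl(h_{I_t}(m_{t-1})-h_{I_t}(m_t)\bigr).
\]
It is an \textbf{obstruction} if $\gamma(\mm)>h_{v[c]}(m_0)-h_{u[c]}(m_d)$.
\end{definition}

Thus a zigzag earns $1$ for each entry that it passes in a short column, and pays $1$ for each entry that it passes in a tall column.

\begin{thmA}[Theorem \ref{thm:main}]
Let $T$ be sorted. Then $p_T$ is standard for $\Pi_v^u$ if and only if $T$ has no obstruction at any level.
\end{thmA}

Definition \ref{def:F} attaches to each zigzag a polynomial $F_{T,\mm}\in\ZZ[p_I]$. It is one matrix coefficient of a product of $d$ explicit operators on the exterior algebra of $\ZZ^n$.

\begin{thmB}[Theorem \ref{thm:main}]
Let $T$ run over the sorted tableaux that have an obstruction while no proper subsequence has one. Choose one obstruction $\mm$ for each $T$. Then $F_{T,\mm}$ has leading term $\pm p_T$, and these polynomials form a minimal Gr\"obner basis of $\cJ$.
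\end{thmB}

When $K=\{k\}$, every zigzag is monotone. The descending ones give the generalized antidiagonals of \cite{AGH}, and the ascending ones give their wrapped-around counterparts (Remark \ref{rem:AGH}). In general zigzags turn, and the turns produce new equations.

\begin{example}\label{ex:KLS}
Let $n=4$, $K=\{1,3\}$, $v=1324$ and $u=4231$. Then $\Pi_v^u$ is a divisor on which no Pl\"ucker coordinate vanishes \cite[\S5]{KLS1}. Take $T=(124,3)$ and $c=2$. The zigzag $\mm=(2,3,2)$ has gain $1$, while $h_{v[2]}(2)-h_{u[2]}(2)=0$. So $p_T$ is not standard, and the corresponding relation is
\[
F_{T,\mm}=-p_{124}\,p_3+p_{123}\,p_4 .
\]
\end{example}

\subsection{Defining equations}
Define $\varepsilon(X,Y)\in\{0,\pm1\}$ by $e_X\wedge e_Y=\varepsilon(X,Y)e_{X\cup Y}$. Let $k<l$ lie in $K$, let $j\ge1$, and let $X,Z\subseteq[n]$ have sizes $k-j$ and $l+j$. For $0\le m<n$, we call
\begin{equation}\label{eq:trunc}
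P_{m,j}(X,Z)=\sum_{Y\subseteq Z\cap(m,n],\ |Y|=j}\varepsilon(X,Y)\,\varepsilon(Z\setminus Y,Y)\,p_{X\cup Y}\,p_{Z\setminus Y}
\end{equation}
a \textbf{truncated Pl\"ucker relation}. For $m=0$ it is one of the usual incidence relations of $\Fl_K$.

\begin{thmC}[Theorem \ref{thm:equations} $+$ Proposition \ref{prop:degree}]
The ideal $\cJ$ is generated by the ideal of $\Fl_K$ together with the Pl\"ucker coordinates and truncated Pl\"ucker relations that vanish on $\Pi_v^u$. For the Hodge degeneration and $n\ge3$, the basis of Theorem B has degree at most $n-1$, and this bound is attained in the complete flag variety.
\end{thmC}

For $K=\{k\}$ the first statement is \cite[Theorem 5.15]{KLS1}.

\subsection{The other classical groups}
In types $B$, $C$ and $D$ the Pl\"ucker coordinates are replaced by sections $p_{I,J}$ indexed by admissible pairs of isotropic columns. Here ``standard'' is meant in the sense of \cite{LMS,BL}, which we recall in Section \ref{sec:classical}.

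\begin{thmD}[Theorem \ref{thm:classical}]
Let $G$ have type $B$, $C$ or $D$, and let $P$ be any parabolic subgroup. A monomial $p_{I_1,J_1}\cdots p_{I_d,J_d}$ is standard on $\Pi_v^u\subseteq G/P$ if and only if $(I_1,J_1,\dots,I_d,J_d)$ has no obstruction in the sense of Definition \ref{def:moves}.
\end{thmD}

In type $D$ the zigzags carry an additional parity bit. We do not construct Gr\"obner bases outside type $A$, and we do not treat the exceptional groups.

\section{Richardson varieties and lifts}\label{sec:background}

\subsection{Richardson varieties}
The coordinate flag of $w\in S_n$ has $V_c=\langle e_i:i\in w[c]\rangle$. Let $X_w$ and $X^w$ be the closures of its orbits under the lower and upper triangular matrices, respectively. For $v\le u$, the variety $X_v^u=X_v\cap X^u$ is irreducible, contains the coordinate flag of $v$, and contains $X_w^u$ whenever $v\le w\le u$ \cite[Lemma 1]{BL}. Every flag in $X_v^u$ satisfies the Schubert conditions
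\begin{equation}\label{eq:schubert}
\dim\bigl(V_c\cap\langle e_{m+1},\dots,e_n\rangle\bigr)\ge c-h_{v[c]}(m),\qquad
\dim\bigl(V_c\cap\langle e_1,\dots,e_m\rangle\bigr)\ge h_{u[c]}(m).
\end{equation}
By the first of these, a coordinate $p_I$ with $|I|=c$ vanishes on $X_v^u$ unless $I\ge v[c]$. A multihomogeneous element of $R$ lies in $\cJ$ exactly when it vanishes on $X_v^u$.

\subsection{Lifts in Bruhat order}
Let $W$ be a Weyl group. All parabolic subgroups below are standard, and their coset spaces carry the Bruhat order. We use two lemmas of Deodhar.

\begin{lemma}[{\cite[Proposition 2.1]{KLS2}, \cite[Theorem 2.6.1]{BB}}]\label{lem:deodhar}\leavevmode
\begin{enumerate}
\item If $\tau\in W/Q$ and $\tau\ge vQ$, then $\{w\in\tau:w\ge v\}$ has a least element, denoted $\operatorname{up}(v,\tau)$.
\item If $Q=\bigcap_iQ_i$, then $xQ\le yQ$ if and only if $xQ_i\le yQ_i$ for all $i$.
\end{enumerate}
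\end{lemma}

A sequence of parabolic cosets $(\tau_1,\dots,\tau_d)$ \textbf{lifts to} $[v,u]$ if there are $w_t\in\tau_t$ with
\[
v\le w_1\le\dots\le w_d\le u.
\]
In $S_n$, let $Q_c$ be the stabilizer of $[c]$. The map $wQ_c\mapsto w[c]$ identifies $S_n/Q_c$ with the poset of $c$-subsets of $[n]$, so we may speak of lifting a tableau. The cosets of two subsets meet exactly when the subsets are \textbf{nested}, meaning that one contains the other.

\section{Zigzags and standard monomials}\label{sec:zigzag}

Here we show that the tableaux without obstructions are those that lift. The first step is to separate the levels. We state it for any Weyl group, as it is needed again in Section \ref{sec:classical}.

\begin{lemma}\label{lem:levels}
Let $(Q_c)$ be a family of parabolic subgroups of $W$ with trivial intersection. Let $\tau_t\in W/W_t$, where each parabolic subgroup $W_t$ contains some $Q_c$. For $v,u\in W$, the sequence $(\tau_1,\dots,\tau_d)$ lifts to $[v,u]$ if and only if for every $c$ there is a chain
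\[
vQ_c\le\beta_1\le\dots\le\beta_d\le uQ_c\quad\text{in }W/Q_c,\qquad\beta_t\cap\tau_t\neq\emptyset\ \text{ for all }t.
\]
\end{lemma}

We call such a chain a \textbf{$c$-chain}. No compatibility between different levels is required.

\begin{proof}
A lift projects to a $c$-chain. For the converse we induct on $d$. The case $d=0$ is Lemma \ref{lem:deodhar}(2). Let $d\ge1$. A $c$-chain with $Q_c\subseteq W_1$ shows that $\tau_1\ge vW_1$, so $w=\operatorname{up}(v,\tau_1)$ exists.

Now take any $c$, a $c$-chain, and $x\in\beta_1\cap\tau_1$. Then $\beta_1\cap\tau_1=x(Q_c\cap W_1)$, and this coset is at least $v(Q_c\cap W_1)$ by Lemma \ref{lem:deodhar}(2). So it contains some $x'\ge v$. Minimality gives $w\le x'$, and hence $wQ_c\le\beta_1$. Thus $(\tau_2,\dots,\tau_d)$ has a $c$-chain between $w$ and $u$ for every $c$. By induction it lifts to $[w,u]$, and we prepend $w$ to the lift.
\end{proof}

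At a single level we construct a chain greedily. The idea comes from the treatment of basic positroid varieties in \cite[\S4]{AGH}. In terms of height functions it becomes a shortest path computation.

\begin{theorem}\label{thm:lift}
A tableau $T$ lifts to $[v,u]$ if and only if it has no obstruction.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:levels} it suffices to show that $T$ has a $c$-chain if and only if it has no obstruction at level $c$.

Let $v[c]\le B_1\le\dots\le B_d\le u[c]$ be a $c$-chain and $\mm$ a zigzag. We have $B_t\supseteq I_t$ for short columns and $B_t\subseteq I_t$ for tall ones. In both cases
\begin{equation}\label{eq:step}
h_{I_t}(m_{t-1})-h_{I_t}(m_t)\le h_{B_t}(m_{t-1})-h_{B_t}(m_t).
\end{equation}
Sum over $t$ and use $h_{v[c]}\ge h_{B_1}\ge\dots\ge h_{B_d}\ge h_{u[c]}$. This gives $\gamma(\mm)\le h_{v[c]}(m_0)-h_{u[c]}(m_d)$.

Conversely, suppose there is no obstruction at level $c$. Put $g_0=h_{v[c]}$ and
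\[
g_t(y)=h_{I_t}(y)+\min_x\bigl(g_{t-1}(x)-h_{I_t}(x)\bigr),
\]
where $y\le x\le n$ if $I_t$ is short and $0\le x\le y$ if $I_t$ is tall. Then $g_d(y)$ is the least value of $h_{v[c]}(m_0)-\gamma(\mm)$ over zigzags ending at $y$. Hence
\[
h_{v[c]}=g_0\ge g_1\ge\dots\ge g_d\ge h_{u[c]},
\]
and in particular $g_t(0)=0$ and $g_t(n)=c$.

Write $\Delta g(y)=g(y)-g(y-1)$, and let $\one_I$ be the indicator function of $I$. Assume inductively that $\Delta g_{t-1}$ takes values in $\{0,1\}$. Put $f=g_{t-1}-h_{I_t}$ and $\sigma=g_t-h_{I_t}$. If $I_t$ is short, then $\sigma(y)=\min_{x\ge y}f(x)$, so
\[
0\le\Delta\sigma\le\max(0,\Delta f)\le1-\one_{I_t}.
\]
If $I_t$ is tall, then $\sigma(y)=\min_{x\le y}f(x)$, so
\[
0\ge\Delta\sigma\ge\min(0,\Delta f)\ge-\one_{I_t}.
\]
In either case $g_t$ is the height function of a $c$-subset $B_t$ nested with $I_t$. These subsets form a $c$-chain.
\end{proof}

The next lemma is part of standard monomial theory \cite{LL,BL}. We include the usual argument, because it is the only part of that theory needed in type $A$.

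\begin{lemma}\label{lem:indep}
Fix the sizes $|I_1|,\dots,|I_d|$. The monomials $p_T$, for the tableaux $T$ of these sizes that lift to $[v,u]$, are linearly independent on $X_v^u$.
\end{lemma}

\begin{proof}
We induct on $d$; the case $d=0$ is clear. Suppose that a nontrivial combination $\sum a_Tp_T$ vanishes on $X_v^u$. Let $I$ be maximal among the first columns of the tableaux with $a_T\ne0$, and let $w=\operatorname{up}(v,I)$. If such a tableau starts with $I$, then its remaining columns lift to $[w,u]$. On $X_w^u$ the coordinates of all the other first columns vanish, and $p_I$ does not. Since $X_w^u$ is irreducible, we may restrict to it and cancel $p_I$. This contradicts the inductive hypothesis.
\end{proof}

\section{Gr\"obner bases for projected Richardson varieties}\label{sec:gb}

We now turn each obstruction into an element of $\cJ$ with the required leading term.

\subsection{Zigzag polynomials}
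Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_n$, with the bilinear form for which the basis $(e_Y)_{Y\subseteq[n]}$ is orthonormal. Scalars are taken in $\ZZ[p_I]$, or in $\kk$ when we evaluate at a flag. For $\theta\in\Lambda$, let $\psi(\theta)$ be the operator $x\mapsto\theta\wedge x$, and let $\iota(\theta)$ be its adjoint. For a vector $z$, the contraction $\iota(z)$ is an antiderivation. Put $\ket m=e_{(m,n]}$, and let $\bra m$ be the functional that takes the coefficient of $e_{(m,n]}$.

For $k\in K$ let $\omega_k=\sum_{|I|=k}p_Ie_I$. For $|X|\le k\le|Z|$ define
\begin{align*}
\xi_{k,X}&=\iota(e_X)\,\omega_k=\sum_{|Y|=k-|X|}\varepsilon(X,Y)\,p_{X\cup Y}\,e_Y,\\
\eta_{k,Z}&=\iota(\omega_k)\,e_Z=\sum_{Y\subseteq Z,\ |Y|=|Z|-k}\varepsilon(Z\setminus Y,Y)\,p_{Z\setminus Y}\,e_Y .
\end{align*}
At a flag, $\omega_k$ spans $\bigwedge^kV_k$, and
\begin{equation}\label{eq:where}
\xi_{k,X}\in\textstyle\bigwedge^{k-|X|}V_k,\qquad\eta_{k,Z}\in\bigwedge^{|Z|-k}V_k^\perp .
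\end{equation}
Indeed, contractions preserve $\bigwedge V_k$, and $\eta_{k,Z}$ is orthogonal to $V_k\wedge\Lambda$.

\begin{definition}\label{def:F}
Let $\mm$ be a zigzag of $T$ at level $c$. Let $S_t=(m_t,m_{t-1}]$ if $I_t$ is short, and $S_t=(m_{t-1},m_t]$ if $I_t$ is tall. Put
\[
O_t=\begin{cases}
\psi(e_{S_t\setminus I_t})\,\psi(\xi_{|I_t|,\,I_t\setminus S_t})&\text{if $I_t$ is short,}\\[2pt]
\iota(e_{S_t\cap I_t})\,\iota(\eta_{|I_t|,\,I_t\cup S_t})&\text{if $I_t$ is tall.}
\end{cases}
\]
The \textbf{zigzag polynomial} is $F_{T,\mm}=\bra{m_d}\,O_d\cdots O_1\,\ket{m_0}$.
\end{definition}

Each $O_t$ is linear in the variables of size $|I_t|$, so $F_{T,\mm}$ has the same multidegree as $p_T$.

\begin{example}
Let $n=5$, $K=\{1,3\}$, $v=13245$ and $u=53421$. The tableau $T=(124,135,4)$ has the obstruction $\mm=(2,3,4,3)$ at level $2$, and
\[
F_{T,\mm}=\bra3\,\psi(\omega_1)\,\iota(\eta_{3,1345})\,\iota(\eta_{3,1234})\,\ket2
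=p_{124}p_{135}p_4-p_{124}p_{134}p_5-p_{123}p_{145}p_4 .
\]
\end{example}

\begin{lemma}\label{lem:lead}
If $T$ is sorted, then the leading term of $F_{T,\mm}$ is $\pm p_T$.
\end{lemma}

\begin{proof}
Write $I=I_t$ and $S=S_t$. We claim that
\begin{equation}\label{eq:triangular}
O_t\ket{m_{t-1}}=\pm p_I\ket{m_t}+\sum_{J<I}p_J\,x_J
\end{equation}
for some $x_J\in\Lambda$ with integer coefficients.

Suppose $I$ is short. The term of $\xi$ indexed by $Y$ has $J=(I\setminus S)\cup Y$. It survives only if $Y$ avoids both $(m_{t-1},n]$ and $S\setminus I$, that is, only if $Y\subseteq[m_t]\cup(S\cap I)$. So $J$ arises from $I$ by replacing some elements of $S$ by elements of $[m_t]$. Thus $J<I$, unless $Y=S\cap I$, which gives $\pm p_I\ket{m_t}$.

Suppose $I$ is tall. The term of $\eta$ indexed by $Y$ has $J=(I\cup S)\setminus Y$. It survives only if $Y\subseteq(S\setminus I)\cup(m_t,n]$. So $J$ arises from $I$ by replacing some elements of $(m_t,n]$ by elements of $S$. Thus $J<I$, unless $Y=S\setminus I$, which gives $\pm p_I\ket{m_t}$.

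Apply \eqref{eq:triangular} for $t=1,\dots,d$ in turn. We find that $F_{T,\mm}$ is $\pm p_T$ plus terms $p_{I_1}\cdots p_{I_{t-1}}p_J\,q$ with $J<I_t$ and $\deg q=d-t$. Since $J$ precedes all of $I_t,\dots,I_d$, these terms are smaller than $p_T$ in reverse lexicographic order.
\end{proof}

\subsection{Vanishing}
Fix a level $c$. We assign gains to four kinds of operators:
\[
\begin{array}{c|cccc}
\text{operator}&\psi(\xi_{k,X}),\ k\le c&\iota(\eta_{l,Z}),\ l>c&\psi(e_i)&\iota(e_i)\\\hline
\text{gain}&k-|X|&0&0&-1
\end{array}
\]
The gain of a product is the sum of the gains of its factors. In particular $O_d\cdots O_1$ has gain $\gamma(\mm)$.

\begin{prop}\label{prop:vanish}
Let $\Phi$ be a product of such operators, with gain $\gamma>h_{v[c]}(m)-h_{u[c]}(m')$. Then $\bra{m'}\Phi\ket m\in\cJ$.
\end{prop}

\begin{proof}
Evaluate at a flag in $X_v^u$. Let $N\subseteq\Lambda$ be the ideal generated by $V_c$, and put $N^j=\Lambda$ for $j\le0$. By \eqref{eq:where}, an operator of gain $g$ in the table maps $N^j$ into $N^{j+g}$. For the first kind this holds because $V_k\subseteq V_c$. For the second, contraction by a vector of $V_l^\perp\subseteq V_c^\perp$ is an antiderivation that kills $V_c$. For the third it is clear, and for the fourth it follows from the Leibniz rule.

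By the first condition in \eqref{eq:schubert}, we have $\ket m\in N^{c-h_{v[c]}(m)}$. Hence $\Phi\ket m\in N^j$ for some $j>c-h_{u[c]}(m')$. The functional $\bra{m'}$ factors through the exterior algebra of $\kk^n/\langle e_1,\dots,e_{m'}\rangle$. By the second condition in \eqref{eq:schubert}, the image of $V_c$ in this quotient has dimension less than $j$. So $\bra{m'}$ kills $N^j$.
\end{proof}

\begin{theorem}\label{thm:main}
For sorted $T$, we have $p_T\in\inn(\cJ)$ if and only if $T$ has an obstruction. The polynomials in Theorem B form a minimal Gr\"obner basis of $\cJ$.
\end{theorem}

\begin{proof}
If $\mm$ is an obstruction of $T$, then $F_{T,\mm}$ lies in $\cJ$ and has leading term $\pm p_T$, by Proposition \ref{prop:vanish} and Lemma \ref{lem:lead}. So every standard monomial is unobstructed. The standard monomials span $R/\cJ$. The unobstructed monomials are linearly independent in $R/\cJ$, by Theorem \ref{thm:lift} and Lemma \ref{lem:indep} applied in each multidegree. Hence the two sets coincide. The leading monomials in Theorem B are therefore exactly the minimal generators of $\inn(\cJ)$.
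\end{proof}

\begin{remark}\label{rem:AGH}
Let $K=\{k\}$ and let $T$ be semistandard. At a level $c\ge k$ a zigzag descends, and the entries $S_t\cap I_t$ form a generalized antidiagonal with values in $(m_d,m_0]$. Up to sign, $F_{T,\mm}$ is then the alternating sum of \cite[Theorem B]{AGH} divided by $\prod_t|S_t\cap I_t|!$. At a level $c<k$ a zigzag ascends, and the sets $S_t\setminus I_t$ form a generalized antidiagonal in the complementary tableau.
\end{remark}

\begin{remark}
The method of \cite{AGH} writes a positroid variety as an intersection of simpler ones and intersects their sets of standard monomials. That step fails for flags. In the complete flag variety of $\kk^4$, the tableau $(124,3)$ has the lifts $1423\le3412$ and $1243\le3142$. So $p_{124}p_3$ is standard for $X_{1324}$ and for $X^{4231}$. By the obstruction in Example \ref{ex:KLS}, it is not standard for their intersection.
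\end{remark}

\section{Defining equations and degree bounds}\label{sec:equations}

In this section larger sizes come first, so $|I_1|\ge\dots\ge|I_d|$ in a sorted tableau. At a given level the columns $I_1,\dots,I_s$ are tall and the rest are short. Put $l=|I_s|$ and $k=|I_{s+1}|$, with $l=n$ if $s=0$ and $k=0$ if $s=d$.

\begin{theorem}\label{thm:equations}
The ideal $\cJ$ is generated by the ideal $\cJ_0$ of $\Fl_K$ and by the Pl\"ucker coordinates and truncated Pl\"ucker relations that lie in $\cJ$.
\end{theorem}

\begin{proof}
Let $\cJ'\subseteq\cJ$ be the ideal that they generate. By Theorem \ref{thm:main}, it suffices to show that $F_{T,\mm}\in\cJ'$ for each obstruction $\mm$ of a sorted $T$. Put $m=m_0$ and $m'=m_d$, and assume first that $0<s<d$.

Call $\bra{m'}\Phi\ket m$ a \emph{word} if $\Phi$ has gain at least $\gamma(\mm)$ and is a product of one factor $\psi(\xi_{k,X})$, one factor $\iota(\eta_{l,Z})$ somewhere to its right, and any number of \emph{constant} factors $\psi(e_i)$ and $\iota(e_i)$. Every word lies in $\cJ$ by Proposition \ref{prop:vanish}.

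\emph{Step 1: reduction to words.} For a vector $z$, the graded commutator of $\psi(z)$ and $\iota(\theta)$ is $\pm\iota(\iota(z)\theta)$. At a flag we have $z\wedge\omega_k=0$ for $z\in V_k$, and $\iota(z)\omega_l=0$ for $z\in V_l^\perp$. By iteration, homogeneous elements $\zeta\in\bigwedge V_k$ and $\zeta'\in\bigwedge V_l^\perp$ satisfy
\[
\zeta\wedge\xi_{k,X}=\pm\,\iota\bigl(\iota(\zeta)e_X\bigr)\,\omega_k,\qquad
\zeta'\wedge\eta_{l,Z}=\pm\,\iota(\omega_l)(\zeta'\wedge e_Z),
\]
with signs that depend only on the degrees. By \eqref{eq:where} we may take $\zeta$ to be the product of the $\xi$'s of the columns $t>s+1$, and $\zeta'$ the product of the $\eta$'s of the columns $t<s$. Their coordinates are elements of $R$. Hence, modulo $\cJ_0$, the polynomial $F_{T,\mm}$ is an $R$-linear combination of words.

\emph{Step 2: every word lies in $\cJ'$.} We induct on the number of constant factors. The only nonzero graded commutators that involve a constant factor are
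\[
[\iota(e_i),\psi(e_i)]=1,\quad
[\iota(e_i),\psi(\xi_{k,X})]=\pm\psi(\xi_{k,X\cup i}),\quad
[\psi(e_i),\iota(\eta_{l,Z})]=\pm\iota(\eta_{l,Z\setminus i}).
\]
Each has fewer constant factors than the product it replaces, and no smaller gain. So, by induction, we may move the constant factors wherever we like.

The factor $\psi(e_i)$ kills $\ket m$ if $i>m$, and kills $\bra{m'}$ if $i\le m'$. The factor $\iota(e_i)$ kills $\ket m$ if $i\le m$, and kills $\bra{m'}$ if $i>m'$. Two kinds of words remain:
\begin{align*}
&\bra{m'}\,\psi(e_U)\,\psi(\xi_{k,X})\,\iota(\eta_{l,Z})\,\ket m, &&m'\le m,\quad(m',m]=U\sqcup D,\\
&\bra{m'}\,\psi(\xi_{k,X})\,\iota(\eta_{l,Z})\,\iota(e_U)\,\ket m, &&m<m',\quad(m,m']=U\sqcup D.
\end{align*}
In a nonzero term of the first, $\eta$ removes a set $Y\subseteq(m,n]$ and $\xi$ adds $D\cup Y$. Since $\varepsilon(X,D\cup Y)=\varepsilon(X,D)\varepsilon(X\cup D,Y)$, the word is $0$ or $\pm P_{m,j}(X\cup D,Z)$, where $j=|Y|$. In a nonzero term of the second, $\eta$ removes $D\cup Y$ with $Y\subseteq(m',n]$, and $\xi$ adds $Y$. Moving $e_D$ past $e_Y$ costs a sign independent of $Y$, so the word is $0$ or $\pm P_{m',j}(X,Z\setminus D)$.

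If $j\ge1$, the word lies in $\cJ'$ by definition. If $j=0$, the sum \eqref{eq:trunc} is a product of two Pl\"ucker coordinates, and one of them lies in $\cJ$ because $\Pi_v^u$ is irreducible.

Finally, if $s=0$ or $s=d$, Step 1 applies with one of the two factors absent. It leaves $\bra{m'}\psi(e_U)\psi(\xi_{k,X})\ket m$ or $\bra{m'}\iota(\eta_{l,Z})\iota(e_U)\ket m$. Each is $0$ or, up to sign, a Pl\"ucker coordinate in $\cJ$.
\end{proof}

\begin{prop}\label{prop:degree}
Let $\delta$ be the least difference between distinct elements of $K\cup\{0,n\}$. Every minimal generator of $\inn(\cJ)$ has degree at most $\max(2,n-\delta)$. If $\{1,2\}\subseteq K$, then degree $n-1$ occurs for some $v\le u$.
\end{prop}

\begin{proof}
Let $p_T$ be a minimal generator of degree $d\ge3$. Then $h_{I_t}\ge h_{I_{t+1}}$ for all $t$. Indeed, if $h_{I_t}(m)<h_{I_{t+1}}(m)$, then the pair $(I_t,I_{t+1})$ has an obstruction at level $|I_{t+1}|$: it is $(n,m,0)$ if the sizes agree, and $(0,m,0)$ otherwise.

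Let $\mm$ be an obstruction of $T$ at level $c$. Suppose that $I_t$ is short with $S_t\cap I_t=\emptyset$, or tall with $S_t\subseteq I_t$. Then \eqref{eq:step} holds for an arbitrary set $B_t$. Take a $c$-chain of $T$ with $I_t$ deleted, and insert $B_t=B_{t-1}$, where $B_0=v[c]$. Summing \eqref{eq:step} shows that $\mm$ is not an obstruction, a contradiction. Using $h_{I_t}\ge h_{I_{t+1}}$ to telescope, we conclude that
\[
d-s\le\sum_{t>s}|S_t\cap I_t|\le h_{I_{s+1}}(m_s)\le k,\qquad
s\le\sum_{t\le s}|S_t\setminus I_t|\le m_s-h_{I_s}(m_s)\le n-l,
\]
where the height terms are omitted if the sum is empty. So $d\le n-(l-k)\le n-\delta$.

For sharpness, take $v=2134\cdots n$, $u=n\cdots21$ and
\[
T=\bigl(\{1,3\},\{2,4\},\dots,\{n-2,n\},\{n-1\}\bigr).
\]
For $c\ge2$, the functions $m\mapsto\max(h_{I_t}(m),m-n+c)$ define a $c$-chain. A $1$-chain is a weakly increasing choice of $x_t\in I_t$ with $x_1\ge2$. This forces $x_t=t+2$ for $t\le n-2$, and then fails at the last column. If column $r$ is deleted, we can take $x_t=t+2$ for $t<r$ and $x_t=t$ for $t>r$. So $p_T$ is a minimal generator.
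\end{proof}

\section{Standard monomials in types $B$, $C$ and $D$}\label{sec:classical}

\subsection{Isotropic columns}
Let $G$ be simply connected of type $B_n$, $C_n$ or $D_n$. Put $\bar\imath=2n+1-i$. The Weyl group $W$ consists of the permutations of $[2n]$ that commute with $i\mapsto\bar\imath$. In type $D$ we also require $|w[n]\setminus[n]|$ to be even. A set $I\subseteq[2n]$ is \textbf{isotropic} if it contains no pair $\{i,\bar\imath\}$. Write $I^\perp=\{i:\bar\imath\notin I\}$.

The extremal weights of the $k$th fundamental representation are indexed by the isotropic $k$-sets. The exceptions are the two half-spin representations in type $D$, which correspond to the isotropic $n$-sets of the two parities. We call all these sets columns, and regard them as parabolic cosets.

For each fundamental weight $\lambda$, the space $H^0(G/B,L_\lambda)$ has a basis $p_{I,J}$ indexed by the \emph{admissible pairs} $I\le J$ of its columns. A product $p_{I_1,J_1}\cdots p_{I_d,J_d}$ is \textbf{standard} on $X_v^u$, or on its projection $\Pi_v^u$, if $(I_1,J_1,\dots,I_d,J_d)$ lifts to $[v,u]$. For fixed fundamental weights $\lambda_1,\dots,\lambda_d$, the standard products form a basis of $H^0(X_v^u,L_{\lambda_1+\dots+\lambda_d})$ \cite[\S7]{BL}. If the $\lambda_t$ are characters of $P$, they therefore form a basis of the corresponding graded piece of the multihomogeneous coordinate ring of $\Pi_v^u\subseteq G/P$. It remains to decide which sequences of columns lift.

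The levels are now $c\in[n]$ in types $B$ and $C$, and $c\in[n-1]$ in type $D$. The stabilizers $Q_c$ of $[c]$ satisfy the hypotheses of Lemma \ref{lem:levels}. The set $W/Q_c$ consists of the isotropic $c$-sets, and the coset of such a set meets the coset of a column exactly when the two sets are nested.

For $0\le m\le n$, say that an isotropic set $B$ \textbf{fills} $m$ if it contains $i$ or $\bar\imath$ for each $i\in(m,n]$. Equivalently, $h_B(2n-m)-h_B(m)$ takes its largest possible value $n-m$. The \textbf{parity} of $B$ at $m$ is $h_B(n)-h_B(m)$ modulo $2$. The Bruhat order on $W/Q_c$ is as follows; see \cite[Proposition A.2]{BKT} and \cite[\S\S2--3]{Ra}. We have $B\le B'$ if and only if $h_B\ge h_{B'}$ and, in type $D$,
\begin{equation}\label{eq:parity}
h_B(n)\equiv h_{B'}(n)\pmod 2\quad\text{if $B$ and $B'$ both fill some $m$ with $h_B(m)=h_{B'}(m)$.}
\end{equation}
Comparing heights at $2n-m$ also shows:
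\begin{equation}\label{eq:inherit}
\text{if $h_B\ge h_{B'}$, $h_B(m)=h_{B'}(m)$ and $B'$ fills $m$, then $B$ fills $m$.}
\end{equation}

\subsection{Zigzags with parity}
The \textbf{plain positions} are the integers $0,\dots,2n$. In type $D$ there are also \textbf{marked positions} $(m,\epsilon)$, with $0\le m\le n$ and $\epsilon\in\ZZ/2$. We extend the height function of an isotropic set by
\[
h_B(m,\epsilon)=\begin{cases}h_B(m)+1&\text{if $B$ fills $m$ with parity $\epsilon$,}\\ h_B(m)&\text{otherwise.}\end{cases}
\]
By \eqref{eq:parity} and \eqref{eq:inherit}, $B\le B'$ implies $h_B\ge h_{B'}$ at all positions.

\begin{definition}\label{def:moves}
Fix a level $c$. Put $(I^-,I^+)=(I,I^\perp)$ if the column $I$ is short, and $(I^-,I^+)=(\emptyset,I)$ if it is tall. The \textbf{moves} of $I$ are the following.
\begin{itemize}
\item[(M1)] For $j\in[2n]$: $j\to j-1$ with gain $\one_{I^-}(j)$, and $j-1\to j$ with gain $-\one_{I^+}(j)$.
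\item[(M2)] In type $D$, if $I$ is short: $(x,\epsilon)\to(y,\epsilon+\gamma)$ with gain $\gamma$, for each move $x\to y$ of gain $\gamma$ in (M1) with $x,y\le n$. Also $n\to(n,1)$ with gain $0$, and $(n,0)\to n$ with gain $1$.
\item[(M3)] In type $D$, if $I$ is tall: for $0\le m\le n$ and $\pi$ the parity of $I$ at $m$, the move $m\to(m,\pi+1)$ with gain $0$, and $(m,\pi)\to2n-m$ with gain $m-n+1$.
\end{itemize}
A \textbf{zigzag} of $(I_1,\dots,I_d)$ is a walk that makes some moves of $I_1$, then some moves of $I_2$, and so on, possibly none for a given column. A zigzag from $x$ to $y$ is an \textbf{obstruction} if its total gain exceeds $h_{v[c]}(x)-h_{u[c]}(y)$.
\end{definition}

\begin{lemma}\label{lem:moves}
Let $B$ be an isotropic $c$-set nested with $I$. Every move $x\to y$ of $I$ has gain at most $h_B(x)-h_B(y)$.
\end{lemma}

\begin{proof}
For (M1) this says that $I^-\subseteq B\subseteq I^+$.

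The last two moves of (M2) are clear, since $B$ fills $n$ with parity $0$. For the others we may assume $h_B(x)-h_B(y)=\gamma$, as marks change heights by at most $1$. We must show that if $B$ fills $y$ with parity $\epsilon+\gamma$, then it fills $x$ with parity $\epsilon$. The parities match by the assumed equality. Filling is clear if $x>y$. If $x=y-1$, the equality says that either $y\in B$ or $y\notin I^\perp$, and in the second case $\bar y\in I\subseteq B$.

For (M3), note that $B\subseteq I$. If $B$ fills $m$, then it has parity $\pi$ there, and both inequalities are equalities. If not, then $h_B(m,\epsilon)=h_B(m)$ for both $\epsilon$, and $h_B(2n-m)-h_B(m)\le n-m-1$.
\end{proof}

\begin{theorem}\label{thm:classical}
In types $B$, $C$ and $D$, a sequence of columns $(I_1,\dots,I_d)$ lifts to $[v,u]$ if and only if it has no obstruction at any level.
\end{theorem}

\begin{proof}
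By Lemma \ref{lem:levels} we may work at one level $c$. Summing Lemma \ref{lem:moves} along a zigzag shows that a $c$-chain excludes obstructions.

Conversely, suppose there is no obstruction at level $c$. Let $g_t(y)$ be the least value of $h_{v[c]}(x)-\gamma$ over all zigzags of $(I_1,\dots,I_t)$ that end at $y$, where $x$ is the start and $\gamma$ is the gain. These values are integers bounded below by $h_{u[c]}(y)$, so the minimum exists, and
\[
h_{v[c]}=g_0\ge g_1\ge\dots\ge g_d\ge h_{u[c]}.
\]
We construct isotropic $c$-sets $v[c]=B_0\le B_1\le\dots\le B_d$, with $B_t$ nested with $I_t$, such that:
\begin{itemize}
\item[(a)] $g_t=h_{B_t}$ at plain positions;
\item[(b)] in type $D$, if $B_t$ fills $m$ with parity $\pi$, then $g_t(m,\pi+1)\le g_t(m)$.
\end{itemize}
This suffices. By (a) we have $h_{B_d}\ge h_{u[c]}$ at plain positions. If \eqref{eq:parity} failed for $B_d$ and $u[c]$ at $m$, then (b) would give $g_d(m,\pi+1)\le h_{u[c]}(m)<h_{u[c]}(m,\pi+1)$, which is impossible. So $B_d\le u[c]$.

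Both properties hold for $t=0$. Given $B=B_{t-1}$, write $I=I_t$ and $g=g_t$. Every move $x\to y$ of $I$ with gain $\gamma$ satisfies $g(y)\le g(x)-\gamma$. Also $g(0)=0$ and $g(2n)=c$. So (M1) shows that at plain positions $g=h_{B'}$, for a $c$-set $B'$ with $I^-\subseteq B'\subseteq I^+$. We take $B_t=B'$. We must check that $B'$ is isotropic and, in type $D$, that \eqref{eq:parity} and (b) hold.

\medskip\noindent\textbf{Case I} ($I$ is tall). Then $B'\subseteq I$ is isotropic. In type $D$, suppose $B'$ fills $m$. Its parity $\pi$ there is that of $I$, so the first move of (M3) gives (b). If \eqref{eq:parity} failed at $m$, then $B$ would fill $m$ with parity $\pi+1$, and (b) for $B$ would give $g(m,\pi)\le h_B(m)=g(m)$. The second move of (M3) would give $g(2n-m)\le g(m)+n-m-1$, although $B'$ fills $m$.

\medskip\noindent\textbf{Case II} ($I$ is short). Call a plain position $j$ a \emph{source} if $j=n$ or $g(j)=h_B(j)$. We first note:
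\begin{itemize}
\item[$(*)$] Each plain position $y$ has a source $j$ such that either $j\ge y$ and $B'$ agrees with $I$ on $(y,j]$, or $j<y$ and $B'$ agrees with $I^\perp$ on $(j,y]$.
\end{itemize}
To see this, take a zigzag that attains $g(y)$, and consider its longest final run of (M1) moves of $I$. Every initial part of an optimal zigzag is optimal. If the run contains all the moves of $I$ in the zigzag, it starts at some $j$ with $g(j)=g_{t-1}(j)$. Otherwise it starts at $j=n$. Each move of the run lowers $g$ by exactly its gain, and the run crosses every edge between $j$ and $y$ in the direction of $y$. This proves $(*)$.

We will also use that if $B'$ agrees with $I^\perp$ at $r$, then $B'$ contains $r$ or $\bar r$.

\smallskip\emph{Isotropy.} Suppose $i,\bar\imath\in B'$ with $i\le n$. Both lie in $I^\perp$, so neither lies in $I$. Apply $(*)$ at $i-1$ and at $2n-i$. The resulting sources satisfy $j\le i-1$ and $j'\le2n-i$. Put $l=\min(n,2n-j')$. Then $g(j)=h_B(j)$, and either $l=n$ or $g(2n-l)=h_B(2n-l)$. Let $M=(j,l]\cup(2n-l,2n-j]$. Since $g\le h_B$,
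\[
|B'\cap M|=g(l)-g(j)+g(2n-j)-g(2n-l)\le|B\cap M|\le l-j .
\]
But $B'$ agrees with $I^\perp$ on $(j,i-1]$ and on $(2n-l,2n-i]$. So it contains $r$ or $\bar r$ for every $r\in(j,l]$, and both for $r=i$. This is a contradiction. The proof in types $B$ and $C$ is now complete.

\smallskip\emph{Condition \eqref{eq:parity}.} Suppose it fails, so that $h_B(n)-g(n)$ is odd. Let $m<n$ be largest such that $B$ and $B'$ fill $m$ and $h_B(m)=g(m)$. For $m<j\le n$ both sets fill $j$, so
\[
h_B(2n-j)-g(2n-j)=h_B(j)-g(j)>0 .
\]
We claim that $B'$ agrees with $I^\perp$ on $(m,n]$. Otherwise some $i\in(m,n]$ lies in $I^\perp\setminus B'$, and then $\bar\imath\in B'\setminus I$. Replace $\bar\imath$ by $i$ to get an isotropic set $X\supseteq I$. Its height is $g+1$ at the positions $i,\dots,2n-i$ and $g$ at the other plain positions. So $h_X\le h_B$ at plain positions and $h_X(n)\equiv h_B(n)\pmod 2$, whence $B\le X$. Summing Lemma \ref{lem:moves} for the chain $B_0\le\dots\le B_{t-1}\le X$ gives $g\ge h_X$, which is false. This proves the claim.

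Let $\pi$ be the parity of $B'$ at $m$. Then $B$ has parity $\pi+1$, so (b) for $B$ gives $g(m,\pi)\le g(m)$. By the claim, the moves (M2) lead from $(m,\pi)$ to $(n,0)$ with gain $g(m)-g(n)$. One more move leads to $n$ with gain $1$. Thus $g(n)\le g(n)-1$, a contradiction.

\smallskip\emph{Property (b).} Let $B'$ fill $m$ with parity $\pi$. Take a source $j$ for $m$ as in $(*)$, and replace it by $n$ if $j>n$. Then $B'$ fills $j$. This is clear if $j\ge m$, and otherwise it follows from the agreement with $I^\perp$ on $(j,m]$. Let $\pi'$ be the parity of $B'$ at $j$.

We have $g(j,\pi'+1)\le g(j)$. For $j=n$ this comes from the move $n\to(n,1)$. For $j<n$ we have $g(j)=h_B(j)$, so $B$ fills $j$ with parity $\pi'$ by \eqref{eq:inherit} and \eqref{eq:parity}, and we apply (b) for $B$. By $(*)$, the moves (M2) lead from $(j,\pi'+1)$ to $(m,\pi+1)$ with gain $g(j)-g(m)$. Hence $g(m,\pi+1)\le g(m)$.
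\end{proof}

\begin{example}
The marks cannot be dropped. In type $D$, the columns $\{n\}$ and $\{\bar n\}$ are incomparable, although $h_{\{n\}}\ge h_{\{\bar n\}}$ at every plain position. At level $1$, the sequence $(\{n\},\{\bar n\})$ has the zigzag
\[
n\to(n,1)\to(n-1,0)\to(n,0)\to n,
\]
which makes two moves of each column. Its gain is $2$, so it is an obstruction for all $v$ and $u$.
\end{example}

\begin{thebibliography}{KLS2}

\bibitem[AGH]{AGH} A.~Almousa, S.~Gao and D.~Huang, \emph{Standard monomials for positroid varieties}, Adv. Math. (2026), 111090; arXiv:2309.15384.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BCM]{BCM} N.~C.~Bonala, O.~Clarke and F.~Mohammadi, \emph{Standard monomial theory and toric degenerations of Richardson varieties in flag varieties}, arXiv:2103.16197.

\bibitem[BL]{BL} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory \textbf{7} (2003); arXiv:math/0111054.

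\bibitem[BKT]{BKT} A.~Buch, A.~Kresch and H.~Tamvakis, \emph{A Giambelli formula for even orthogonal Grassmannians}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem[CEH]{CEH} C.~Chang, P.~Enugandla and J.~Hlavinka, \emph{Fence complexes and toric degenerations of positroid varieties}, arXiv:2606.12815.

\bibitem[Ho]{Ho} W.~V.~D.~Hodge, \emph{Some enumerative results in the theory of forms}, Proc. Cambridge Philos. Soc. \textbf{39} (1943), 22--30.

\bibitem[KLS1]{KLS1} A.~Knutson, T.~Lam and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013).

\bibitem[KLS2]{KLS2} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem[KRV]{KRV} M.~S.~Kushwaha, K.~N.~Raghavan and S.~Viswanath, \emph{Simple procedures for left and right keys of semi-standard Young tableaux}, arXiv:2302.08279.

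\bibitem[LL]{LL} V.~Lakshmibai and P.~Littelmann, \emph{Richardson varieties and equivariant $K$-theory}, J. Algebra \textbf{260} (2003).

\bibitem[LMS]{LMS} V.~Lakshmibai, C.~Musili and C.~S.~Seshadri, \emph{Geometry of $G/P$, IV}, Proc. Indian Acad. Sci. Sect. A \textbf{88} (1979).

\bibitem[LSZ]{LSZ} C.~Li, F.~Sottile and C.~Zhang, \emph{On the fundamental group of open Richardson varieties}, arXiv:1911.11748.

\bibitem[Ra]{Ra} V.~Ravikumar, \emph{Triple intersection formulas for isotropic Grassmannians}, arXiv:1403.1741.

\bibitem[RS]{RS} V.~Reiner and M.~Shimozono, \emph{Straightening for standard monomials on Schubert varieties}, J. Algebra \textbf{195} (1997).

\bibitem[Wi]{Wi} M.~Willis, \emph{A direct way to find the right key of a semistandard Young tableau}, Ann. Comb. \textbf{17} (2013).

\end{thebibliography}

\end{document}
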